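# Uniform asymptotics for Fishburn matrices of given size and dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hwang, Jin and Schlosser proved that the dimension of a random Fishburn matrix of size $n$ is asymptotically normal. We determine asymptotically the number of Fishburn matrices of size $n$ and dimension $k$ in every regime of $k$. For general weights we do so throughout the range $k/\sqrt n\to\infty$. This gives the local limit theorem they anticipated, and sharp large deviations with a dilogarithmic rate function. We also extend the limit law beyond each of their two hypotheses on the weights. The starting point is an exact positive integral formula for the generating polynomial of matrices of fixed dimension.

## 1. Introduction

A *Fishburn matrix* is an upper-triangular square matrix of nonnegative integers with no zero row and no zero column. Its *size* is the sum of its entries, and its *dimension* is its number of rows.

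Fix $\Lambda(z)=1+\sum_{l\ge1}\lambda_lz^l$ with all $\lambda_l\ge0$. The weight of a matrix is the product of a factor $\lambda_l$ for each entry equal to $l\geq 1$. Ordinary matrices correspond to $\Lambda=1/(1-z)$, and *primitive* (0–1) matrices to $\Lambda=1+z$. Let $a_{n,k}$ be the total weight of the Fishburn matrices of size $n$ and dimension $k$. Put $a_n=\sum_ka_{n,k}$ and $\mathbb P(X_n=k)=a_{n,k}/a_n$.

Call $\Lambda$ *regular* if it is analytic at $0$ and $\lambda_1>0$. Write
$$\mu=\frac6{\pi^2},\qquad \sigma_0^2=\mu^2-\frac\mu2,\qquad \kappa=\frac{\lambda_2}{\lambda_1^2}-\frac12 .$$

### Previous results

For regular $\Lambda$, Hwang and Jin [HJ], extending Zagier [Z], proved
$$a_n=\sqrt{2\pi n}\;n!\,\lambda_1^n\mu^{n+3/2}e^{\kappa/\mu}\bigl(1+O(1/n)\bigr).\tag{1}$$
The main theorem of Hwang, Jin and Schlosser [HJS] is that, for regular $\Lambda$,
$$\frac{X_n-\mu n}{\sigma_0\sqrt n}\xrightarrow{d}\mathcal N(0,1).$$
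They also expand the mean and variance, sketch a Berry–Esseen bound, and state a central limit theorem for $\lambda_1=0<\lambda_2$. Their analysis treats $\mathbb E v^{X_n}$ near $v=1$, and they leave the local limit theorem open [HJS, §7]. I know of no later improvement.

### New results

Define
$$S(s)=\int_{-\infty}^s\frac{u\,du}{1-e^{-u}}=\frac{\pi^2}6-\operatorname{Li}_2(1-e^s),\qquad \sigma(s)=\sqrt{-(\log S)''(s)} .$$
We shall see that $S'/S$ decreases strictly from $1$ to $0$. Note that $S(0)=1/\mu$ and $\sigma(0)=\sigma_0$. Throughout,
$$K=k+\tfrac12,\qquad N=n+\tfrac32,\qquad d=N-K=n-k+1 .$$

**Theorem 1.** Let $\Lambda$ be regular. The following estimates are uniform in $k$.

**(a)** There are $C_0,r_0>0$ such that, for $C_0\sqrt n\le k\le n$, the system
$$t=\log\Lambda(r),\qquad S'(s)=Kt,\qquad \frac{r\Lambda'(r)}{\Lambda(r)}S(s)=Nt^2$$
has a unique real solution with $0<r<r_0$, and
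$$a_{n,k}=\sqrt{\frac{2\pi}t}\;\frac{e^{Ks-S(s)/t}}{\sigma(s)S(s)\,r^n}\left(1+O\Bigl(\frac n{k^2}+\frac1d\Bigr)\right).\tag{2}$$

**(b)** For $n^{3/4}\le k\le n$, define $s$ instead by $S'(s)/S(s)=K/N$. Then
$$a_{n,k}=\lambda_1^n\,n!\,\frac{e^{Ks+\kappa S(s)}}{\sigma(s)S(s)^N}\left(1+O\Bigl(\frac{n^3}{k^4}+\frac1d\Bigr)\right).\tag{3}$$

**(c)** For $1\le d\le n/(4\log n)$, we have $a_{n,k}=\lambda_1^n\,d!\,d^{k-1}\bigl(1+O(n^{-2})\bigr)$.

**(d)** For $\Lambda=1/(1-z)$ and $1\le k=O(\sqrt n)$, with $T=\binom{k+1}2$,
$$a_{n,k}\sim\binom{n+T-1}n\prod_{l\ge1}\Bigl(1-\Bigl(\frac T{n+T}\Bigr)^l\Bigr)^2 .$$

Thus every regime is covered for ordinary matrices. For general weights, a restriction of order $\sqrt n$ in (a) is necessary, since there are no primitive matrices with $\binom{k+1}2<n$.

For $0<\alpha<1$ let
$$I(\alpha)=\max_{s\in\mathbb R}\bigl\{\log(\mu S(s))-\alpha s\bigr\},$$
and put $I(0)=I(1)=\infty$. Let $\varphi_v$ be the centred normal density of variance $v$.

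**Theorem 2.** Let $\Lambda$ be regular.

**(a) Sharp large deviations.** Uniformly for $k/n$ in compact subsets of $(0,1)$, with $s$ as in (3),
$$\mathbb P(X_n=k)=\frac{e^{\kappa(S(s)-S(0))}}{\sigma(s)\sqrt{2\pi n}}\;e^{-NI(K/N)}\bigl(1+O(1/n)\bigr).\tag{4}$$
Moreover, $X_n/n$ satisfies the large deviation principle on $[0,1]$ with speed $n$ and rate function $I$.

**(b) Local limit theorem.** If $k=\mu n+x\sigma_0\sqrt n$ and $|x|\le n^{1/6}$, then
$$\mathbb P(X_n=k)=\frac{e^{-x^2/2}}{\sigma_0\sqrt{2\pi n}}\left(1+O\Bigl(\frac{1+|x|^3}{\sqrt n}\Bigr)\right).$$
Also
$$\sup_k\bigl|\mathbb P(X_n=k)-\varphi_{\sigma_0^2n}(k-\mu n)\bigr|=O(1/n),\tag{5}$$
and the sum over $k$ of these absolute differences is $O(n^{-1/2})$.

**Theorem 3.**

**(a) Without analyticity.** Let $\lambda_1>0$ and $\gamma=\limsup_l(\lambda_l/l!)^{1/l}$. If $\gamma<\mu\lambda_1$, then (5) holds. If $\gamma>\mu\lambda_1$, then $X_n/n\to0$ in probability along a subsequence. So the threshold is sharp.

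**(b) Without the entry 1.** Let $\Lambda\neq1$ be analytic at $0$, and let $b\ge2$ be the least index with $\lambda_b>0$. Let $r_n$ be the small positive root of $r\Lambda'(r)=\mu n(\Lambda(r)-1)^2$. As $n\to\infty$ through multiples of $\gcd\{l:\lambda_l>0\}$,
$$\sup_k\Bigl|\mathbb P(X_n=k)-\varphi_{\sigma_0^2n/b}\Bigl(k-\frac1{\Lambda(r_n)-1}\Bigr)\Bigr|=o(n^{-1/2}).$$

### Method

We fix the dimension first. Let $f_k(q)$ be the sum of $(q-1)^{\text{size}}$ over primitive Fishburn matrices of dimension $k$. Then
$$a_{n,k}=[z^n]f_k(\Lambda(z)).$$
Write $q=e^t$, $p=e^{-t}$ and $(p)_j=\prod_{l=1}^j(1-p^l)$. Besides (1), the only result on Fishburn matrices that we quote is the identity of formal power series in $t$
$$f_k(e^t)=\sum_{j\ge1}T_j(t),\qquad T_j(t)=p^j(1-p^j)^{k-1}(p)_j .\tag{6}$$
It is the coefficient of $v^k$ in [HJS, (3.1)], credited there to [F] and [J].

For $t>0$ the series in (6) converges, but not to $f_k(e^t)$. Section 3 identifies the difference as a positive integral. Sections 4 and 5 estimate $f_k(\Lambda(z))$ on a circle, and Section 6 extracts the coefficient.

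## 2. Preliminaries

Until Section 8, $\Lambda$ is regular. The constants $c,C>0$, and those implied by $O$, $\lesssim$ and $\asymp$, depend only on $\Lambda$ and on constants already fixed.

### The function $S$

Since $1/S'(s)=\int_0^1e^{-sx}dx$, the function $\rho=S''/S'$ takes values in $(0,1)$ and decreases strictly, with $\rho(0)=\frac12$. Hence
$$S'(s)=\int_{-\infty}^s\rho S'>\rho(s)S(s),$$
which says that $\sigma(s)^2>0$. Put
$$R=\frac S{S'},\qquad Q=\frac1\rho-R=\frac{\sigma^2S^2}{S'S''}>0 .$$
Then $R'=\rho Q$. In the strip $|\Im s|\le2$ we have the following expansions, which may be differentiated:
$$S(s)=\begin{cases}(1-s)e^s+O(|se^{2s}|),&\Re s\to-\infty,\\ s^2/2+\pi^2/3+O(|se^{-s}|),&\Re s\to+\infty.\end{cases}\tag{7}$$
Thus $R$ increases from $1$ to $\infty$. As $\Re s\to-\infty$, the functions $R,\rho,Q$ equal $1-1/s$, $1+1/s$ and $1/(s(s+1))$ respectively, up to exponentially small errors.

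### Parameters

Given $k$ and a real $s_0$, put
$$t_0=\frac{S'(s_0)}K,\qquad \rho_0=\rho(s_0),\qquad L=1+|s_0|,\qquad \varepsilon=\frac Lk,$$
$$M=K\rho_0,\qquad V=K\rho_0^2Q(s_0),\qquad \nu=\varepsilon V .$$
By (7), the orders of magnitude are as follows.

| | $S'(s_0)$ | $\rho_0$ | $R(s_0)$ | $Q(s_0)$ | $V$ | $\nu$ |
|---|---|---|---|---|---|---|
| $s_0\le0$ | $Le^{-L}$ | $1$ | $1$ | $L^{-2}$ | $k/L^2$ | $1/L$ |
| $s_0\ge0$ | $L$ | $1/L$ | $L$ | $L$ | $k/L$ | $1$ |

In particular,
$$t_0(1+e^{-s_0})\asymp\varepsilon,\qquad t_0\frac{R(s_0)}{Q(s_0)}\lesssim t_0+\frac1k\lesssim\varepsilon,\qquad V\lesssim\frac1\varepsilon\lesssim M .\tag{8}$$
By (7) and compactness, there is an absolute $\eta_0>0$ with the following property.

**(P)** On the disc $|s-s_0|\le\eta_0$, the functions $S'',R,\rho,Q$ are analytic and nonzero. The logarithmic derivatives of $S''$ and $R$ are $O(1)$, and those of $\rho$ and $Q$ are $O(\nu)$.

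Call $(k,s_0)$ *admissible* if $s_0\ge-5\log k$ and $\varepsilon\le\varepsilon_0$. The small constant $\varepsilon_0$ is chosen after all other constants in Sections 4 and 5. For admissible pairs, $k$ is large and $V\gtrsim\varepsilon^{-1/2}$. So $e^{-cV}=O(\varepsilon)$ for every fixed $c>0$, and $\varepsilon\lesssim\nu\lesssim1$.

### Laplace's method

**Lemma 4.** Fix $\eta>0$. Let $\Theta\in C^4[-\eta,\eta]$ be complex-valued, let $B=-\Theta''(0)\neq0$, and let $0<\epsilon\lesssim1$. Suppose that
$$\Re\Theta''\le-\tfrac12|B|,\quad |\Theta'(0)|^2\lesssim\epsilon|B|,\quad |\Theta'''|^2\lesssim\epsilon|B|^3,\quad |\Theta''''|\lesssim\epsilon|B|^2 .$$
Then
$$\int_{-\eta}^\eta e^{\Theta(y)}(1+O(\epsilon))\,dy=e^{\Theta(0)}\sqrt{2\pi/B}\,\bigl(1+O(\epsilon+e^{-c|B|})\bigr).$$

*Proof.* Write $\Theta(y)-\Theta(0)=-By^2/2+E(y)$ and $x=|B|^{1/2}|y|$. Then $E=O(\sqrt\epsilon\,(x+x^3))$, and $E$ is an odd polynomial in $y$ plus $O(\epsilon x^4)$. Both $\Theta(y)-\Theta(0)$ and $-By^2/2$ have real part at most $-x^2/4+Cx$. Apply $|e^E-1-E|\le|E|^2\max(1,|e^E|)$ and integrate. The odd polynomial contributes zero. ∎

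## 3. An exact formula

Define
$$H(w)=\prod_{l\ge1}\Bigl(1+\frac w{q^l-1}\Bigr)^{-1}=\frac{(p)_\infty}{\prod_{l\ge1}(1-(1-w)p^l)} .$$

**Proposition 5.** For $t>0$ and $k\ge1$,
$$f_k(e^t)=\sum_{j\ge1}T_j(t)+\frac1t\int_1^\infty w^{k-1}H(w)\,dw .\tag{9}$$

Comparing a formal sum with its convergent counterpart is in the spirit of the sum-of-tails identities of [Z] and [AJO]. The integrals $J_m$ below are instances of a classical integral of Ramanujan.

*Proof.* For $m\ge1$ consider $\sum_{j\ge1}p^{jm}(p)_j$. Let $A_m$ be its value as a formal series in $t$, and $\tilde A_m$ its numerical value for $t>0$. Telescoping with $p^{j+1}(p)_j=(p)_j-(p)_{j+1}$ gives
$$A_1=q-1,\qquad \tilde A_1=q-1-q(p)_\infty .$$
The same relation shows that both sequences satisfy
$$A_{m+1}=q-1+q(1-q^m)A_m .$$
So the $A_m$ are polynomials in $q$, and
$$A_{m+1}-\tilde A_{m+1}=(p)_\infty\,q^{m+1}\prod_{l=1}^m(1-q^l).$$
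Expanding $(1-p^j)^{k-1}$ in (6), we obtain for $t>0$
$$f_k(q)-\sum_{j\ge1}T_j(t)=(p)_\infty\sum_{m=0}^{k-1}\binom{k-1}m q^{m+1}\prod_{l=1}^m(q^l-1).\tag{10}$$

Let $h(x)=\prod_{l\ge0}(1+xp^l)^{-1}$ and $J_m=t^{-1}\int_0^\infty x^mh(x)\,dx$. We have $xh(x)=h(px)-h(x)$. Hence $J_0=1$ by Frullani's integral, and $J_m=(q^m-1)J_{m-1}$ for $m\ge1$. Since $H(1+qx)=(p)_\infty h(x)$, the substitution $w=1+qx$ turns the last term of (9) into the right side of (10). ∎

The sum in (9) is very close to the missing integral over $(0,1)$. Put
$$g(u,t)=t^{-1}e^{ku}H(e^u),\qquad \omega(y)=e^{-y}/y .$$
For $t>0$, the first product for $H$ shows that $g$ is log-concave in $u\in\mathbb R$.

**Lemma 6.** For $t>0$ and $k\ge2$,
$$\Bigl|f_k(e^t)-\int_{\mathbb R}g(u,t)\,du\Bigr|\le C\int_{-\infty}^0g(u,t)\,\omega\Bigl(\frac{e^{2u}}{kt^2}\Bigr)du .$$

*Proof.* Let $\phi(x)=p^x(1-p^x)^{k-1}H(1-p^x)$. Then $\phi(0)=0$ and $\phi(j)=T_j(t)$. The substitution $e^u=1-p^x$ gives $\phi\,dx=g\,du$. By (9) and Poisson summation, the difference to be bounded is
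$$2\Re\sum_{m\ge1}\int_0^\infty\phi(x)e^{2\pi imx}dx .$$
The function $\phi$ is analytic in $\Re x\ge0$, and $|\phi(x)|\le2^kp^{\Re x}$ there. For $x>0$ and real $y$, we have $|H(1-p^{x+iy})|\le H(1-p^x)$ and
$$\frac{|1-p^{x+iy}|^2}{(1-p^x)^2}=1+\frac{\sin^2(ty/2)}{\sinh^2(tx/2)}\le1+\frac{y^2}{x^2}.$$
Thus $|\phi(x+iy)|\le\phi(x)e^{ky^2/(2x^2)}$.

Move each integral to the parabola $y=x^2/k$. The total is at most
$$2\int_0^\infty\phi(x)\,\frac{e^{y/2}(1+2\sqrt y)}{e^{2\pi y}-1}\,dx\le C\int_0^\infty\phi(x)\,\omega(x^2/k)\,dx .$$
Finally, $x\ge e^u/t$ and $\omega$ is decreasing. ∎

## 4. Near the positive axis

Let $(k,s_0)$ be admissible, and write $t=t_0e^{\rho_0\zeta}$ with $\zeta$ complex. The equation $S'(s)=Kt$ reads
$$\int_{s_0}^s\frac{\rho(u)}{\rho_0}\,du=\zeta .$$
By (P), it has an analytic solution $s=s_0+\zeta+O(\zeta^2)$ on a disc of absolute radius. With this $s$, put
$$\psi=Ks-\frac{S(s)}t,\qquad W(t)=\frac{2\pi e^\psi}{t\sqrt{S''(s)}} .$$
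Differentiation gives
$$\frac{ds}{d\log t}=\frac1{\rho(s)},\qquad \frac{d\psi}{d\log t}=KR(s),\qquad \frac{d^2\psi}{(d\log t)^2}=KQ(s).\tag{11}$$

**Proposition 7.** There is an absolute $\delta>0$ such that $f_k(e^t)=W(t)(1+O(\varepsilon))$ for $|\zeta|\le\delta$.

*Proof.* **Step 1: the integrand.** After decreasing $\eta_0$ if necessary, we claim that for $|u-s_0|\le\eta_0$ and $|\zeta|\le\eta_0$,
$$g(u,t)=\sqrt{2\pi}\,t^{-3/2}e^{\Phi(u)}(1+O(\varepsilon)),\qquad \Phi(u)=Ku-S(u)/t .\tag{12}$$

For $v$ on the ray $t\mathbb R_+$, put $x=\Re v$ and $D(v)=1-e^{-v}+e^{u-v}$. If $x\le3+\max(s_0,0)$, the table gives $\Im v=O(\eta_0)$. Then $1-e^{-v}=v\int_0^1e^{-v\xi}d\xi$ and $e^{u-v}$ both have argument $O(\eta_0)$. For larger $x$ we have $|D-1|\le\frac12$. In both cases,
$$\Re D(v)\ge c\,(1-e^{-x}+e^{s_0-x}).$$
Since $(\log D)''=(e^u-1)e^{-v}/D^2$, it follows that
$$\int|(\log D)''|\,|dv|\lesssim\int_0^\infty\frac{(1+e^{s_0})e^{-x}\,dx}{(1-e^{-x}+e^{s_0-x})^2}=1+e^{-s_0}.$$

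Also $\int\log D\,dv=S(u)-\pi^2/6$. For real $u$ and $t$, both sides vanish at $u=0$ and have the same $u$-derivative. The general case follows by rotating the ray and continuing in $u$. The Euler–Maclaurin formula and (8) now give
$$\sum_{l\ge1}\log D(lt)=\frac{S(u)-\pi^2/6}t-\frac u2+O(\varepsilon).$$
Together with the classical estimate $(p)_\infty=\sqrt{2\pi/t}\,e^{-\pi^2/(6t)}(1+O(|t|))$, this proves (12).

**Step 2: a local integral.** Fix a sufficiently small $\eta>0$, and then $\delta_1>0$ much smaller than $\eta$. For $|\zeta|\le\delta_1$ put
$$J(t)=\int_{s_0-\eta}^{s_0+\eta}g(u,t)\,du .$$
We have $\Phi'(s)=0$. On $|u-s_0|\le2\eta$, (P) gives $\Phi''=-M(1+O(\eta))$ and $\Phi''',\Phi''''=O(M)$.

Deform the path to the segment $[s-\eta,s+\eta]$ and two short connecting segments. On the connecting segments, $\Re(\Phi(u)-\Phi(s))\le-cM$. Since $1/M\lesssim\varepsilon$, Lemma 4 gives
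$$J(t)=W(t)(1+O(\varepsilon)).\tag{13}$$

**Step 3: real $\zeta$.** By (12) and log-concavity,
$$g(u,t)\le g(s,t)\,e^{-cM|u-s_0|}\qquad(|u-s_0|\ge\eta),$$
and $g(s,t)\asymp\sqrt M\,J(t)$. The table gives $e^{2s_0}/(kt^2)\gtrsim V$. So the factor $\omega$ in Lemma 6 is $O(e^{-cV})$ for $u\ge s_0-\eta$, and it is $O(e^{2(s_0-u)})$ for $u<s_0-\eta$. Since $M$ is large and $M\gtrsim V$, Lemma 6 yields
$$f_k(e^t)=J(t)\bigl(1+O(e^{-cV})\bigr)\qquad(-\delta_1\le\zeta\le\delta_1).$$

**Step 4: complex $\zeta$.** The function $E(\zeta)=f_k(e^t)/J(t)-1$ is analytic on $|\zeta|\le\delta_1$. The Taylor coefficients of $f_k(e^t)$ are nonnegative, so
$$|f_k(e^t)|\le f_k(e^{|t|})\lesssim W(|t|).$$
The function $\psi$ is real for real $\zeta$, and $d^2\psi/d\zeta^2=O(V)$ by (11). Hence $W(|t|)\lesssim e^{CV}|W(t)|$.

So $|E|\lesssim e^{CV}$ on the disc, while $|E|\lesssim e^{-cV}$ on its real diameter. Apply the two-constants theorem in each half-disc. If $\varpi(\zeta)$ is the harmonic measure of the diameter, then
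$$\log|E(\zeta)|\le O(1)+V\bigl(C(1-\varpi(\zeta))-c\,\varpi(\zeta)\bigr).$$
Since $\varpi(\zeta)\to1$ as $\zeta\to0$, we get $E=O(e^{-cV/2})=O(\varepsilon)$ on a disc of fixed radius $\delta$. Combine this with (13). ∎

## 5. Away from the positive axis

**Proposition 8.** Fix $\eta_1\in(0,1)$. Let $(k,s_0)$ be admissible, and define $r>0$ by $\Lambda(r)=e^{t_0}$. Then
$$\int_{\eta_1\rho_0\le|\theta|\le\pi}|f_k(\Lambda(re^{i\theta}))|\,d\theta\lesssim\rho_0\,e^{-cV}f_k(e^{t_0}).$$

*Proof.* Put $x=kt_0$, and note that $r\asymp t_0$. We distinguish two cases, using a large constant $L_0$ chosen in the first.

**Case 1: $s_0\le-L_0$.** Here $x\asymp Le^{-L}$ is small, $\ell:=\log(1/x)\asymp L=O(\log k)$, and $\rho_0\ge\frac12$. Put $\theta_0=\eta_1/2$, take $\theta\in[\theta_0,2\pi-\theta_0]$, and let
$$t=\log\Lambda(re^{i\theta})=t_0e^{i\theta}(1+O(t_0)).$$

By (6), the entire function $f_k(e^t)-\sum_{j\le k}T_j(t)$ vanishes to order at least $2k$ at $0$. It is bounded by $C^k$ on $|t|=1/k$. By Schwarz's lemma, it is $O((Cx)^{2k})$ at our $t$.

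We next interpolate the summands analytically in $j$. Write
$$\beta(y)=\log\frac{1-e^{-y}}y=\sum_{m\ge1}\beta_my^m,$$
where $\beta_m=O(1)$. Let $P_m$ be the polynomial with $P_m(j)=1^m+\dots+j^m$. Then
$$T_j(t)=j^{k-1}j!\,t^{j+k-1}\exp\Bigl(-jt+(k-1)\beta(jt)+\sum_{m\ge1}\beta_mP_m(j)t^m\Bigr).$$
For integers $1\le j\le k$, the terms with $m\ge k$ sum to $O(k(2x)^k)$, and $|T_j(t)|\le(Cx)^k$. For $m<k$ and complex $|j|\le k$, Faulhaber's formula and the bound $|B_l|\le l!$ on Bernoulli numbers give $|P_m(j)|\le k^{m+1}$. Discarding the terms with $m\ge k$, we obtain
$$f_k(e^t)=e^{i(k-1)\theta}\sum_{j=1}^kU(j)e^{G(j)}e^{ij\theta}+O((Cx)^{2k}).\tag{14}$$
Here $U(\xi)=\xi^{k-1}\Gamma(\xi+1)t_0^{\xi+k-1}$, and $G$ is analytic with $|G|\le Ckx$ on $|\xi|\le k$.

Let $U^*=\max_{[1,k]}U$. For integers $1\le j\le k$, positivity in (9) gives
$$U(j)\le e^{Ckx}T_j(t_0)\le e^{Ckx}f_k(e^{t_0}).$$
Also $U(\xi)\le U(\lceil\xi\rceil)/t_0$ and $1/t_0\lesssim k^6$. Hence
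$$U^*\lesssim k^6e^{Ckx}f_k(e^{t_0}).\tag{15}$$

The inequalities $(\xi/e)^\xi\le\Gamma(\xi+1)\le\xi^\xi$ for $\xi\ge1$ give
$$U(\xi)\le x^{k-1}(\xi/k)^{k-1}e^{-\ell\xi}\quad(1\le\xi\le k),\qquad U^*\ge U(k/\ell)\ge x^{k-1}\ell^{-k}e^{-2k}.$$
Let $j_1$ be the largest element of $\mathbb Z+\frac12$ not exceeding $e^{-4}k/\ell$, and let $j_2$ be the smallest one not less than $k/2$. If $L_0$ is large, then $U\le e^{-k}U^*$ on $[1,j_1]\cup[j_2,k]$, and the error in (14) is $O(e^{-k}U^*)$.

The sum over $j_1<j<j_2$ equals
$$\oint U(\xi)e^{G(\xi)}\frac{e^{i\theta\xi}}{e^{2\pi i\xi}-1}\,d\xi,$$
taken around the rectangle $j_1\le\Re\xi\le j_2$, $|\Im\xi|\le h$, where $h=\theta_0j_1^2/k\asymp V$. On this contour, with $y=\Im\xi$, the fraction is $O(e^{-\theta_0|y|})$. Since $|\Gamma(\xi+1)|\le\Gamma(\Re\xi+1)$, we also have
$$|U(\xi)|\le U(\Re\xi)\,e^{ky^2/(2j_1^2)}\le U(\Re\xi)\,e^{\theta_0|y|/2}.$$
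So the integral is $O\bigl(ke^{Ckx}U^*(e^{-\theta_0h/2}+e^{-k})\bigr)$. By (15),
$$|f_k(e^t)|\lesssim k^7e^{Ckx-cV}f_k(e^{t_0}),$$
with $c,C$ independent of $L_0$. Finally, $kx/V\asymp L^3e^{-L}$ and $V\gtrsim k/\log^2k$. Fixing $L_0$ large enough proves this case.

**Case 2: $s_0\ge-L_0$.** Now $x\ge x_0$ for a fixed $x_0>0$.

Build the matrix column by column. Let $h_j$ be the number of rows with a nonzero entry before column $j$. Thus $0=h_1\le\dots\le h_{k+1}=k$ and $h_j<j$. With $e_j=h_{j+1}-h_j$,
$$f_k(q)=\sum_{(h_j)}\ \prod_{j:\,e_j=0}(q^{h_j}-1)\prod_{j:\,e_j>0}\binom{j-h_j}{e_j}(q-1)^{e_j}q^{h_j}.\tag{16}$$
There are at most $4^k$ terms. Take $q=e^{t_0}$. For a small $\alpha>0$, call a term *low* if $h_{\lceil(1-\alpha)k\rceil}\le\alpha k$.

A low term has $\sum_{j\le k}h_j\le2\alpha k^2$. At least $k/2$ of its indices satisfy $e_j=0$ and $h_j\le\alpha k$, and for these $q^{h_j}-1\le\min(1,\alpha x)q^{h_j}$. The binomial coefficients and powers of $q-1$ contribute at most $(k(q-1))^k\le(2x)^k$. So the low terms total at most
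$$\bigl(8x\sqrt{\alpha x}\,e^{2\alpha x}\bigr)^k .$$

On the other hand, $q^{-k(k+1)/2}f_k(q)$ is the probability of having no zero row or column when the cells vanish independently with probability $p$. Increasing events are positively correlated (Harris's inequality), and $\log(p)_\infty\ge-\pi^2/(6t_0)$. Therefore
$$f_k(q)\ge q^{k(k+1)/2}(p)_\infty^2\ge e^{kx/2-4k/x}.$$
For small enough $\alpha=\alpha(x_0)$, the low terms thus total at most $e^{-kx/8}f_k(q)$.

Now put $\tilde q=\Lambda(re^{i\theta})$ with $|\theta|\le\pi$. Then $|\tilde q-1|\le q-1$. Since $\lambda_1>0$, we also have $|\tilde q|\le qe^{-v}$ with $v=ct_0\theta^2\le t_0$. For $h\ge1$,
$$|\tilde q^h-1|\le(q-1)\sum_{0\le l<h}e^{l(t_0-v)}\le(q^h-1)e^{-v(h-1)/2},$$
because $\sum_{0\le l<h}e^{(l-(h-1)/2)u}$ is nondecreasing in $u\ge0$.

So replacing $q$ by $\tilde q$ increases no term of (16) in modulus. A term that is not low has $\sum_{j\le k}(h_j-1)\ge\alpha^2k^2/2$, so its modulus is multiplied by at most $e^{-v\alpha^2k^2/4}$. Hence
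$$|f_k(\tilde q)|\le2e^{-ck^2t_0\theta^2}f_k(q).$$
In this case the table gives $k^2t_0\gtrsim V/\rho_0^2$. Integrating over $\theta$ finishes the proof. ∎

## 6. Proof of Theorem 1

### Part (c)

By (6), $a_{n,k}=\sum_{j=1}^d[z^n]T_j(\log\Lambda(z))$. Write
$$T_j(\log\Lambda(z))=j^{k-1}j!\,(\lambda_1z)^{j+k-1}E_j(z).$$
Then $E_j(0)=1$, and $\log E_j(z)=O(nj|z|)=O(1)$ on $|z|\le1/(nd)$. The term $j=d$ equals $\lambda_1^nd!\,d^{k-1}$. By Cauchy's inequality, the term $j=d-l$ is at most this quantity times
$$C(1-l/d)^{k-1}(nd/\lambda_1)^l\le C\bigl(e^{1-n/d}\,nd/\lambda_1\bigr)^l\le C(Cn^{-2})^l .$$
Summing over $l\ge1$ proves (c).

### Parts (a) and (b)

Let $t(z)=\log\Lambda(z)$ and $\tau(z)=zt'(z)/t(z)=1+O(z)$. For small $r>0$, let $t_0=t(r)$ and define $s_0$ by $S'(s_0)=Kt_0$. The choices in (a) and (b) are, respectively,
$$K\tau(r)R(s_0)=N\qquad\text{and}\qquad KR(s_0)=N .$$

**Existence.** By (11) and (8),
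$$r\frac d{dr}(\tau R)=\tau^2Q+r\tau'R=Q\bigl(1+O(r+1/k)\bigr)>0$$
for $r\le r_0$, if $r_0$ is small and $k$ is large. As $r\to0$, $K\tau R\to K<N$. Since $R\gtrsim S'$, at $r=r_0$ we have $K\tau R\ge ck^2>N$ if $C_0$ is large. This gives existence and uniqueness in (a). In (b), $t_0\lesssim R/K\asymp n/k^2$ is small, so $r$ exists there too.

**Size of the parameters.** For either choice, $t_0\lesssim n/k^2$ and $KR(s_0)=N+O(nt_0)$. If $s_0\ge0$, then $L\asymp n/k$. If $s_0\le0$, then $k\asymp n$ and
$$d=K(R(s_0)-1)+O(nt_0)\lesssim k/L .$$
In both cases,
$$\varepsilon\lesssim n/k^2+1/d .$$
For large $C_0$, the pair $(k,s_0)$ is admissible unless $s_0<-5\log k$.

Put $\Delta=K\tau(r)R(s_0)-N$ and $\varepsilon'=\varepsilon+\Delta^2/(KQ(s_0))$. In (a), $\Delta=0$. In (b), $\Delta=O(nt_0)$, and (8) gives
$$\frac{\Delta^2}{KQ(s_0)}\lesssim nt_0\Bigl(t_0+\frac1k\Bigr)\lesssim\frac{n^3}{k^4}.$$
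Let $\mathcal A$ be the main term of (2), evaluated at $(r,s_0,t_0)$. We show that, for either choice,
$$a_{n,k}=\mathcal A\,\bigl(1+O(\varepsilon'+1/d)\bigr).\tag{17}$$

**The admissible case.** Put $z=re^{i\rho_0y}$. For complex $|y|\le\delta/2$, Proposition 7 applies to $t=t(z)$, and $s=s_0+O(|y|)$. Since $S''(s)=K\rho(s)t$, we can write
$$W(t)z^{-n}=2\pi K^{-1/2}e^{\Theta(y)},$$
where
$$\Theta=\psi-N\log z+\chi,\qquad \chi=\tfrac32\log(z/t)-\tfrac12\log\rho(s).$$
By (P), $d\chi/dy=O(t_0+\nu)=O(\nu)$. Hence $d^2\chi/dy^2=O(\nu)=O(\varepsilon V)$ on $|y|\le\delta/4$. On this disc, (8), (11) and (P) give
$$\Theta'(0)=i\rho_0\Delta+O(\nu),$$
$$\Theta''(y)=-K\rho_0^2\bigl(\tau^2Q(s)+z\tau'R(s)\bigr)+O(\nu)=-V\bigl(1+O(\varepsilon+\nu|y|)\bigr).$$
By Cauchy's estimates, $\Theta''',\Theta''''=O(\nu V)$ on $|y|\le\delta/8$.

Since $\nu=\varepsilon V\lesssim1$, Lemma 4 applies on a small fixed interval $[-\eta_1,\eta_1]$, with $\epsilon=\varepsilon'$ and $B=V(1+O(\varepsilon))$. Proposition 8 bounds the rest of Cauchy's integral over $|z|=r$. Therefore
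$$a_{n,k}=\frac{\rho_0}{2\pi}\sqrt{\frac{2\pi}V}\;W(t_0)\,r^{-n}\bigl(1+O(\varepsilon')\bigr).$$
The main term is $\mathcal A$, because $KQS''=\sigma^2S^2/t_0$ at $s_0$.

**The case $y:=-s_0>5\log k$.** Here $k\asymp n$, so $y^2e^{-y}=O(n^{-4})$. By (7), up to factors $1+O(n^{-4})$,
$$t_0=\frac yKe^{-y},\qquad r=\frac{t_0}{\lambda_1},\qquad \sigma(s_0)S(s_0)=e^{-y},\qquad R(s_0)=1+\frac1y .$$
Also $S(s_0)/t_0=KR(s_0)=N+O(n^{-3})$. Hence $K/y=d+O(n^{-3})$. In particular $y=O(n)$, and $d\le n/(4\log n)$ for large $n$. Up to factors $1+O(1/n)$,
$$\mathcal A=\sqrt{2\pi}\,\lambda_1^n(K/y)^{n+1/2}e^{dy-N}=\sqrt{2\pi}\,\lambda_1^n\,d^{\,n+1/2}e^{-d}.$$
Part (c) and Stirling's formula for $d!$ now give (17).

This proves (a). For (b), we have $t_0=S(s_0)/N$ and $\log(t_0/(\lambda_1r))=\kappa t_0+O(t_0^2)$. Thus
$$\mathcal A=\sqrt{2\pi}\,N^{n+1/2}e^{-N}\,\lambda_1^n\,\frac{e^{Ks_0+\kappa S(s_0)}}{\sigma(s_0)S(s_0)^N}\bigl(1+O(t_0+nt_0^2)\bigr).$$
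Since $\sqrt{2\pi}N^{n+1/2}e^{-N}=n!\,(1+O(1/n))$ and $t_0\lesssim n/k^2$, we obtain (3).

### Part (d)

Choose uniformly one of the $\binom{n+T-1}n$ upper-triangular matrices of size $n$ and dimension $k$. Put $p=T/(n+T)$, which is bounded away from $1$. Any $m$ given cells all vanish with probability
$$\prod_{l=1}^m\frac{T-l}{n+T-l}\le p^m .$$
So the probability of a zero row or column of length greater than $h$ is at most $2p^{h+1}/(1-p)$.

By passing to subsequences, we may assume that $p\to p_*$. If $p_*=0$, take $h=0$. Otherwise $k\to\infty$, and the displayed product tends to $p_*^m$ for each fixed $m$. For $k\ge2h$, the rows and columns of length at most $h$ are pairwise disjoint. By inclusion–exclusion, they are all nonzero with probability tending to $\prod_{l\le h}(1-p_*^l)^2$. Let $h\to\infty$. ∎

## 7. Proof of Theorem 2

Dividing (3) by (1) gives (4). If $s$ is the maximizer defining $I(\alpha)$, then $I'(\alpha)=-s$ and $I''(\alpha)=\sigma(s)^{-2}$. So $I$ is analytic and strictly convex on $(0,1)$, with $I(\mu)=I'(\mu)=0$. By (7), it tends to infinity at both endpoints.

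Fix a small $\alpha>0$. For $\alpha n\le k\le n$, $S(s)$ is bounded and $1/\sigma(s)\lesssim1+|s|\lesssim n$. So (3) gives
$$\mathbb P(X_n=k)\lesssim\sqrt n\,e^{-NI(K/N)}.\tag{18}$$
For $k\le\alpha n$, use $a_{n,k}\le r^{-n}\Lambda(r)^{k^2}$ with $r=1/(\lambda_1\alpha^2n)$. For large $n$ this gives
$$\mathbb P(X_n\le\alpha n)\le(C\alpha^2)^n,\tag{19}$$
with $C$ independent of $\alpha$. Since $X_n$ takes at most $n$ values, (4), (18) and (19) imply the large deviation principle.

For $|x|\le n^{1/6}$, Taylor's formula gives
$$s=O\Bigl(\frac{1+|x|}{\sqrt n}\Bigr),\qquad NI(K/N)=\frac{x^2}2+O\Bigl(\frac{1+|x|^3}{\sqrt n}\Bigr).$$
Substituting in (4) proves the first claim of (b). By convexity, (18) and (19), the range $|x|>n^{1/6}$ has total probability $O(e^{-cn^{1/3}})$. The other two claims follow. ∎

## 8. Proof of Theorem 3

Let $\pi_m$ be the number of primitive Fishburn matrices of size $m$. By (1), $\pi_m\asymp\sqrt m\,m!\,\mu^m$. Let $Z$ be the number of nonzero entries of our random matrix. Then $\mathbb P(Z=m)$ is proportional to
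$$w_m=\pi_m\,[z^n](\Lambda(z)-1)^m .$$
Given $Z=m$, the support is a uniform primitive Fishburn matrix of size $m$. So (5), applied to $1+z$, gives
$$\mathbb P(X_n=k\mid Z=m)=\varphi_{\sigma_0^2m}(k-\mu m)+O(1/m).\tag{20}$$
It remains to locate $Z$.

### Part (a)

We use a convolution estimate of the kind familiar from Bender's work on divergent series [B]. Rescale $z$ so that $\lambda_1=1$; then $w_n=\pi_n$. We claim that if $\lambda_{l+1}\le A\beta^ll!$ for $1\le l<n$, then
$$w_{n-h}\le Ce^{4A}(\beta/\mu)^h\pi_n\qquad(0\le h<n).\tag{21}$$

Indeed, $\sum_{y=0}^Y(y+1)!\,(Y-y+1)!\le4(Y+1)!$. By induction, the sum of $l_1!\cdots l_j!$ over compositions of $h$ into $j$ parts is at most $4^j(h-j+1)!$. With $m=n-h$, we also have $m!\,m^j(h-j+1)!\le n!$. So for $h\geq1$,
$$m!\,[z^n](\Lambda-1)^m\le m!\,\beta^h\sum_{j=1}^h\binom mj(4A)^j(h-j+1)!\le e^{4A}\beta^hn!,$$
which proves (21).

Suppose $\gamma<\mu$, and take $\beta\in(\gamma,\mu)$. By (21), $n-Z$ has exponential tails uniformly in $n$. For $n/2\le m\le n$, the density in (20) differs from $\varphi_{\sigma_0^2n}(k-\mu n)$ by $O((n-m)/n)$. Averaging over $Z$ gives (5).

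Suppose $\gamma>\mu$, and put $\beta_n=(\lambda_n/(n-1)!)^{1/(n-1)}$. Choose a subsequence along which $\beta_n\to\gamma$, consisting of record values if $\gamma=\infty$. We have
$$w_1=\lambda_n\ge n^{-C}(\beta_n/\mu)^{n-1}\pi_n .$$
Fix $\alpha\in(0,1)$. If $\gamma<\infty$, apply (21) with a fixed $\beta>\gamma$ sufficiently close to $\gamma$. If $\gamma=\infty$, apply it with $\beta=\beta_n$ and $A=1$. In both cases,
$$\sum_{m\ge\alpha n}w_m\lesssim n(\beta/\mu)^{(1-\alpha)n}\pi_n=o(w_1)$$
along the subsequence. Since $X_n\le Z$, the claim follows.

### Part (b)

We have $r:=r_n\asymp n^{-1/b}$. Let $Y,Y_1,Y_2,\dots$ be independent and identically distributed, with
$$\mathbb P(Y=l)=\frac{\lambda_lr^l}{\Lambda(r)-1}\qquad(l\ge b).$$
Put $m_*=1/(\mu(\Lambda(r)-1))$. Then $\mathbb EY=b+O(r)$, and the definition of $r$ gives $m_*\mathbb EY=n$. So $m_*\sim n/b$.

Let $u_m=\mathbb P(Y_1+\dots+Y_m=n)$ and $D=|m-m_*|$. By Stirling's formula,
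$$w_m\asymp r^{-n}e^{-m_*}\,m\,e^{E_m}u_m,\qquad E_m=m\log\frac m{m_*}-m+m_* .$$
Since $0\le E_m\le D^2/m_*$,
$$\mathbb P(Z=m)\lesssim n\,e^{D^2/m_*}\,\frac{u_m}{\sum_lu_l}.\tag{22}$$

The denominator is the probability that the random walk with steps $Y_l$ visits $n$. Choose $n_0$ so that every multiple of the gcd that is at least $n_0$ is a sum of allowed steps. The walk skips the interval $(n-n_0-b,\,n-n_0]$ with probability at most
$$\sum_{l\ge1}\mathbb P(Y\ge b+l)=\mathbb EY-b=O(r).$$
From any reachable point of this interval, it can reach $n$ by a bounded number of bounded steps, each of probability at least $n^{-C}$. Thus $\sum_lu_l\ge n^{-C}$.

For $|\vartheta|\le8b$, the law of $Y$ tilted by $e^{\vartheta Y}$ has variance $O(r)$. Hence
$$\log\mathbb Ee^{\vartheta(Y-\mathbb EY)}\le C_1r\vartheta^2 .$$
For $1\le m\le n$ we have $|n-m\mathbb EY|\ge D$. Chernoff's bound with $\vartheta=\min(8b,\,D/(2C_1nr))$ gives $u_m\le e^{-\vartheta D/2}$. For large $n$, also $D/m_*\le\vartheta/4$. So (22) yields
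$$\mathbb P(Z=m)\le n^C\exp\Bigl(-c\min\Bigl(D,\frac{D^2}{nr}\Bigr)\Bigr).$$
Therefore $|Z-m_*|\le n^{1/2-1/(4b)}$ with probability $1-O(1/n)$. For $m$ in this range, the right side of (20) is
$$\varphi_{\sigma_0^2n/b}(k-\mu m_*)+o(n^{-1/2}),$$
uniformly in $k$ and $m$. Averaging over $Z$ completes the proof. ∎

## References

[AJO] G. E. Andrews, J. Jiménez-Urroz and K. Ono, *q-series identities and values of certain L-functions*, Duke Math. J. 108 (2001).

[B] E. A. Bender, *An asymptotic expansion for the coefficients of some formal power series*, J. London Math. Soc. (2) 9 (1975).

[F] S. Fu, E. Y. Jin, Z. Lin, S. H. F. Yan and R. D. P. Zhou, *A new decomposition of ascent sequences and Euler–Stirling statistics*, J. Combin. Theory Ser. A 170 (2020).

[HJ] H.-K. Hwang and E. Y. Jin, *Asymptotics and statistics on Fishburn matrices and their generalizations*, arXiv:1911.06690.

[HJS] H.-K. Hwang, E. Y. Jin and M. J. Schlosser, *Asymptotics and statistics on Fishburn matrices: dimension distribution and a conjecture of Stoimenow*, arXiv:2012.13570. Citations refer to the December 2020 version.

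[J] V. Jelínek, *Counting general and self-dual interval orders*, J. Combin. Theory Ser. A 119 (2012), 599–614.

[Z] D. Zagier, *Vassiliev invariants and a strange identity related to the Dedekind eta-function*, Topology 40 (2001), 945–960.
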